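\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Otwo}{\mathcal O_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Rej}{\mathsf{Rej}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\val}{\operatorname{val}}
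\newcommand{\mip}{\operatorname{MIP}}
\newcommand{\op}{\operatorname{op}}

\begin{document}

\title[Locally universal \cstar-algebras]{Locally universal \cstar-algebras have no computable presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Goldbring, and Hart derived two statements in computability theory from the hypothesis that some locally universal \cstar-algebra has a computable presentation. We show that this hypothesis is false: an oracle computes a presentation of some locally universal \cstar-algebra if and only if it computes the halting problem. The same construction shows that no \cstar-algebra has a computable universal theory unless it is subhomogeneous. We then prove the first of the two statements for \cstar-algebras with the lifting property, and the second with no hypothesis at all.
\end{abstract}

\maketitle

\section{Introduction}

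The refutation of the Connes Embedding Problem by $\mip^*=\operatorname{RE}$ \cite{MIP} rests on an undecidability phenomenon. Goldbring and Hart \cite{GH} deduced from it that the universal theory of the hyperfinite II$_1$ factor is not computable. Using Lin's theorem $\mip^{co}=\operatorname{coRE}$ \cite{Lin}, Arulseelan and Manzoor \cite{AM} showed that no locally universal tracial von Neumann algebra, and no locally universal tracial \cstar-algebra, has a computable presentation. These arguments depend on a trace, and the problem of doing without one is raised in \cite{AM}.

A \cstar-algebra $B$ is \textbf{locally universal} if every separable \cstar-algebra embeds into an ultrapower of $B$. The \textbf{Kirchberg Embedding Problem} (KEP) asked whether the Cuntz algebra $\Otwo$ is locally universal. Since $\Otwo$ has a computable presentation, Fox, Goldbring, and Hart \cite{FGH} studied the weaker hypothesis that \emph{some} locally universal \cstar-algebra has one. They showed that it has two consequences: every computably weakly stable presentation is computable, and every language in a class $\mip^{co}_{\delta,\op}$ is computably enumerable (c.e.). KEP has recently been refuted by OpenAI \cite{OAI}, who found a group \cstar-algebra that embeds into no ultrapower of a nuclear \cstar-algebra. That proof relies on the nuclearity of the target, so it leaves the hypothesis of \cite{FGH} open.

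Our main result, Theorem \ref{main}, is that the hypothesis is false. In fact, a single finitely presented \cstar-algebra $A$ has the property that every presentation of every $B$ with $A\hookrightarrow B^\U$ computes the halting problem. This is optimal, because the halting problem computes a presentation of a locally universal \cstar-algebra.

Our second result, Theorem \ref{theory}, is that the universal theory of a \cstar-algebra is not computable as soon as the algebra has irreducible representations of unbounded (or infinite) dimension. This covers $\Otwo$, $\mathcal B(\ell^2)$, the Calkin algebra, and every infinite-dimensional simple \cstar-algebra. The argument in \cite[Section 6]{GH} gives this conclusion for certain monotracial algebras, such as the Jiang--Su algebra.

Once the hypothesis is gone, its two consequences need to be examined on their own. We prove the first for every \cstar-algebra that embeds into an ultraproduct of separable \cstar-algebras with the lifting property (Theorem \ref{stable}). We do not know whether it holds for all \cstar-algebras. We prove the second unconditionally (Theorem \ref{games}).

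None of the proofs uses $\mip^*=\operatorname{RE}$ or $\mip^{co}=\operatorname{coRE}$. We store the counters of a counter machine in finite-dimensional representations of a group with property (T), and the spectral gap removes, at each step of the computation, the error made in the previous step. The starting point is \cite{OAI}, which builds on Wassermann's method \cite{Was}. From it we take the group $\Z^3\rtimes\SL_3(\Z)$ with its doubling endomorphism, the spectral test for the approximate occurrence of a representation, and the observation that such an occurrence passes to an induced representation with estimates independent of the dimension. What we add is a way to run an arbitrary program, with states, decrements, and zero tests, and to deform a halting run to a scalar solution.

Throughout, \cstar-algebras and $*$-homomorphisms are unital unless we say otherwise, and $\U$ is a nonprincipal ultrafilter on $\N=\{0,1,2,\ldots\}$. We write $B^\U$ and $\prod_\U B_k$ for norm ultrapowers and ultraproducts, and $0'$ for the halting problem. The space of Hilbert--Schmidt operators from $K$ to $H$ is $\HS(K,H)$, with norm $\norm{\cdot}_2$.

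\section{Approximate relations and counter machines}

A \textbf{rational polynomial} is a noncommutative $*$-polynomial over $\Q(i)$. A \textbf{presentation} of a separable \cstar-algebra is a sequence that generates it, and the \textbf{rational points} of the presentation are the rational polynomials in this sequence. The presentation is \textbf{$X$-computable} if an algorithm with oracle $X$ approximates the norm of any given rational point to any given precision. It is \textbf{computable} if no oracle is needed. We allow constant terms in polynomials. This is harmless: if $a$ is a rational point with $\norm{1-a}<1/2$, then the polynomials $1-(1-a)^k$ in $a$ have no constant term and converge effectively to $1$.

A \textbf{finitely c.e. presentation} is the standard presentation of a universal \cstar-algebra
\[
\mathrm C^*\langle x_1,\ldots,x_k \mid r_i(\bar x)=0\ (i\le l),\ \norm{x_j}\le C_j\ (j\le k)\rangle,
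\]
where the $r_i$ are rational polynomials and the $C_j$ are dyadic rationals. A relation $\norm{r(\bar x)}\le C$ can be put into this form by adding a generator. A \textbf{$\delta$-solution} of the presentation is a tuple $\bar z$ in a \cstar-algebra with $\norm{r_i(\bar z)}\le\delta$ and $\norm{z_j}\le C_j+\delta$ for all $i,j$. A \textbf{solution} is a $0$-solution.

\begin{fact}[{\cite[Theorem 3.3]{Fox}}]\label{above}
Given a finitely c.e. presentation and a rational point of it, one can effectively enumerate a sequence of rationals that decreases to the norm of that point.
\end{fact}

We will pass from matrices to single elements by means of the next lemma.

\begin{lem}\label{trace}
If $Z\in M_d(B)$ is positive, then $\norm Z\le d\,\|\sum_j Z_{jj}\|\le d^2\norm Z$.
\end{lem}

\begin{proof}
We have $\norm Z=\|\sum_j Z^{1/2}e_{jj}Z^{1/2}\|\le\sum_j\norm{Z_{jj}}$. Also $0\le Z_{ii}\le\sum_jZ_{jj}$ and $\norm{Z_{ii}}\le\norm Z$ for each $i$.
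\end{proof}

We first describe the counters. The group $\Lambda=\Z^3\rtimes\SL_3(\Z)$ is finitely presented and has property (T); see \cite{BHV}. Let $S_\Lambda$ be the generating set consisting of the standard basis of $\Z^3$ and the six elementary matrices, and let $\alpha(a,g)=(2a,g)$.

Put $\Gamma=\Lambda_1\times\Lambda_2$, where each $\Lambda_i$ is a copy of $\Lambda$. Write $S_i$ and $Z_i$ for the copies of $S_\Lambda$ and $\Z^3$ in $\Lambda_i$, and put $S=S_1\cup S_2$. Fix a finite set $R$ of defining relators for $\Gamma$ on $S$. Let $\alpha_i$ be the endomorphism of $\Gamma$ that is $\alpha$ on $\Lambda_i$ and the identity on the other factor. The set $D_i=\{0,1\}^3\subseteq Z_i$ is a left transversal for $\alpha_i(\Gamma)$ in $\Gamma$. By property (T), there is $\kappa\le1$, a power of $2$, such that
\begin{equation}\label{gap}
\sum_{s}\norm{\tau(s)\xi-\xi}^2\ge\kappa\norm\xi^2
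\end{equation}
for every unitary representation $\tau$ of $\Gamma$ or of $\Lambda$ with no nonzero invariant vector, the sum being over $S$ or $S_\Lambda$ respectively. In the group algebra of $\Gamma$, set
\[
\Delta_i=\sum_{s\in S_i}(1-\alpha_i(s))^*(1-\alpha_i(s)).
\]

For $n\in\N$, let $X_n$ be the set of characters of $\Z^3$ of order exactly $2^{n+1}$. The group $\SL_3(\Z)$ acts on it by $(g\chi)(a)=\chi(g^{-1}a)$. Define a representation $\rho_n$ of $\Lambda$ on $\ell^2(X_n)$ by
\[
\rho_n(a)\delta_\chi=\chi(a)\delta_\chi,\qquad \rho_n(g)\delta_\chi=\delta_{g\chi}\qquad(a\in\Z^3,\ g\in\SL_3(\Z)).
\]
For $m=(m_1,m_2)\in\N^2$, let $\pi_m=\rho_{m_1}\otimes\rho_{m_2}$. This is a representation of $\Gamma$ on $K_m=\ell^2(X_{m_1})\otimes\ell^2(X_{m_2})$.

We say that a finite-dimensional unitary representation $\tau$ of $\Gamma$ has \textbf{level} $m$ if, for $i=1,2$, every character of $Z_i$ occurring in $\tau$ lies in $X_{m_i}$. Thus $\pi_m$ has level $m$. We write $\Ind_i\tau$ for the representation of $\Gamma$ induced from the representation $\tau\circ\alpha_i^{-1}$ of $\alpha_i(\Gamma)$, and $\one_1,\one_2$ for the standard basis of $\N^2$.

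\begin{lem}\label{reps}
Let $m\in\N^2$ and $i\in\{1,2\}$.
\begin{enumerate}
\item There is an isometry $J:K_m\to K_{m+\one_i}$ such that $\pi_{m+\one_i}(\alpha_i(\gamma))J=J\pi_m(\gamma)$ for all $\gamma\in\Gamma$, and such that the operators $\pi_{m+\one_i}(b)J$, for $b\in D_i$, have pairwise orthogonal ranges that span $K_{m+\one_i}$.
\item If $m_i=0$, there is a projection $P$ on $K_m$ with $\pi_m(\Delta_i)P=0$ and $\sum_{b\in D_i}\pi_m(b)P\pi_m(b)^*=\frac87\cdot1$.
\item Let $\tau$ have level $m$. Then $\Ind_i\tau$ has level $m+\one_i$. If $m_i=0$, then $\tau\circ\alpha_i$ is trivial on $Z_i$. If $m_i>0$, then $\tau\circ\alpha_i$ has level $m-\one_i$ and $\tau(\Delta_i)\ge\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\psi\mapsto\psi^2$ sends $X_{n+1}$ onto $X_n$, and every fiber is a coset of the group of eight characters of $\Z^3/2\Z^3$.

(1) Let $J$ act on the $i$th tensor factor by $\delta_\chi\mapsto8^{-1/2}\sum_{\psi^2=\chi}\delta_\psi$. The intertwining relation follows from $\psi(2a)=\chi(a)$. The ranges are orthogonal because $\sum_{\psi^2=\chi}\psi(b-b')=0$ for distinct $b,b'\in D_i$, and they span by a dimension count.

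(2) Let $P$ project the $i$th tensor factor onto the constant functions on the seven-element set $X_0$. These are fixed by $\rho_0\circ\alpha$. The formula follows from $\sum_{b\in D_i}\chi(b)\chi'(b)=8\delta_{\chi\chi'}$.

(3) The restriction of $\Ind_i\tau$ to the other translation subgroup is a multiple of that of $\tau$, and the restriction of $(\Ind_i\tau)\circ\alpha_i$ to $Z_i$ is a multiple of $\tau|_{Z_i}$. So the characters $\psi$ of $Z_i$ occurring in $\Ind_i\tau$ satisfy $\psi^2\in X_{m_i}$, that is, $\psi\in X_{m_i+1}$. The characters of $Z_i$ occurring in $\tau\circ\alpha_i$ are the squares of those occurring in $\tau$. If $m_i>0$, none of them is trivial, and \eqref{gap} gives $\tau(\Delta_i)\ge\kappa$.
\end{proof}

A \textbf{two-counter machine} has a finite set $Q$ of states, including an initial state $q_{\rm in}$ and two halting states $q_{\rm acc}$ and $q_{\rm rej}$. We describe its program by labeled edges between states. No edge leaves a halting state. From each other state there leaves, for some $i\in\{1,2\}$, either one edge of type $+_i$, or one edge of type $0_i$ and one of type $-_i$.

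A \textbf{configuration} is a pair $c=(q,m)\in Q\times\N^2$. If $q$ is not halting, the next configuration $c^+$ is obtained as follows. An edge of type $+_i$ is always taken and adds $\one_i$ to $m$. An edge of type $0_i$ is taken when $m_i=0$ and leaves $m$ unchanged. An edge of type $-_i$ is taken when $m_i>0$ and subtracts $\one_i$.

Let $(\varphi_n)$ be the standard enumeration of the partial computable functions, and put
\[
\Acc=\{n:\varphi_n(n)=0\},\qquad\Rej=\{n:\varphi_n(n)=1\}.
\]
These c.e. sets are not separated by any computable set, and $\Rej$ is Turing equivalent to $0'$.

\begin{fact}[{\cite[Chapter 14]{Minsky}}]\label{minsky}
There is a two-counter machine whose run from $(q_{\rm in},(2^n,0))$ reaches $q_{\rm acc}$ if $n\in\Acc$, reaches $q_{\rm rej}$ if $n\in\Rej$, and is infinite otherwise.
\end{fact}

We fix this machine. For each $\gamma\in\Gamma$ we also fix a word in $S$ representing it, using the empty word for the identity and the one-letter word for each $s\in S$. Given elements $(u_s)_{s\in S}$, we write $u_\gamma$ for the value of that word, reading inverses as adjoints. The expressions $\Delta_i(u)$ and $\omega(u)$, for $\omega\in R$, are understood in the same way.

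\begin{defn}\label{algebra}
Let $A^\dagger$ be the following finitely c.e. presentation, and let $A$ be the \cstar-algebra it presents. The generators are $u_s$ for $s\in S$, $w_q$ for $q\in Q$, and $v_e$ for each edge $e$, all of norm at most $1$, together with $y_e$ of norm at most $\kappa^{-1}$ for each edge $e$ of type $-_1$ or $-_2$. The relations, for all $s\in S$, are:
\begin{enumerate}
\item[(A1)] $u_s$ is unitary, $w_q=w_q^*$, $w_qu_s=u_sw_q$, and $(\omega(u)-1)w_q=0$ for $\omega\in R$;
\item[(A2)] $w_q=\sum_e v_e^*v_e$ for $q\ne q_{\rm acc}$, the sum being over the edges leaving $q$ (so $w_{q_{\rm rej}}=0$);
\item[(A3)] $w_{q'}v_e=v_e$ if $e$ ends at $q'$;
\item[(A4)] $u_{\alpha_i(s)}v_e=v_eu_s$ if $e$ has type $+_i$;
\item[(A5)] $u_sv_e=v_eu_s$ and $v_eu_{\alpha_i(a)}=v_e$ for $a\in S_i\cap Z_i$, if $e$ has type $0_i$;
\item[(A6)] $u_sv_e=v_eu_{\alpha_i(s)}$ and $v_e=y_e\Delta_i(u)$ if $e$ has type $-_i$.
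\end{enumerate}
\end{defn}

Let $\bar z=(u_s,w_q,v_e,y_e)$ be any tuple in a \cstar-algebra $B\subseteq\mathcal B(H)$, and let $c=(q,m)$ be a configuration. We define
\[
\E_c(\bar z)=\inf\Big\{\norm{w_qT-T}_2^2+\sum_{s\in S}\norm{u_sT-T\pi_m(s)}_2^2\Big\},
\]
where $T$ ranges over the unit vectors of $\HS(K_m,H)$. Put $d=\dim K_m$ and identify $\HS(K_m,H)$ with $H^d$ using the standard basis of $K_m$. Then $\E_c(\bar z)$ is the minimum of the spectrum of
\[
L_c(\bar z)=|1-w_q|^2\otimes1+\sum_{s\in S}|u_s\otimes1-1\otimes\pi_m(s)^{\mathsf T}|^2\in M_d(B),
\]
where $|x|^2=x^*x$. In particular, it does not depend on $H$.

Put $\theta=\kappa/5$. The point of the next lemma is that the same $\theta$ appears on both sides, so errors do not accumulate along a run.

\begin{lem}\label{step}
There is a rational $\delta\in(0,1/2]$ such that, for every $\delta$-solution $\bar z$ of $A^\dagger$ and every nonhalting configuration $c$, if $\E_c(\bar z)<\theta$, then $\E_{c^+}(\bar z)<\theta$.
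\end{lem}

\begin{proof}
Suppose not. Then there are $\delta_k\to0$, $\delta_k$-solutions $\bar z^k$ on Hilbert spaces $H_k$, and configurations $c_k$ with $\E_{c_k}(\bar z^k)<\theta\le\E_{c_k^+}(\bar z^k)$. After passing to a subsequence, we may assume that the machine takes the same edge, from $q$ to $q'$ say, at every $c_k$. Write $c_k=(q,m^k)$ and $c_k^+=(q',n^k)$, and form the Hilbert space ultraproducts
\[
\K=\prod_\U\HS(K_{m^k},H_k),\qquad\K'=\prod_\U\HS(K_{n^k},H_k).
\]
The tuples $\bar z^k$ act on both spaces by left multiplication, and the resulting operators $u_s,w_q,v_e,y_e$ form an exact solution. Bounded sequences of operators between the spaces $K_m$ act by right multiplication and commute with the left action. We write $\pi$, $\pi'$, $J$, and $P$ for the sequences $(\pi_{m^k})$ and $(\pi_{n^k})$ and for the sequences of operators from Lemma \ref{reps}. It suffices to find $T'\in\K'$ with
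\begin{equation}\label{goal}
T'\ne0,\qquad w_{q'}T'=T',\qquad u_sT'=T'\pi'(s)\quad(s\in S),
\end{equation}
since then $\lim_\U\E_{c_k^+}(\bar z^k)=0$.

We begin by removing the error. By assumption, there is a unit vector $T_*\in\K$ with
\[
\norm{w_qT_*-T_*}^2+\sum_{s}\norm{u_sT_*-T_*\pi(s)}^2\le\theta.
\]
By (A1), the formula $\gamma\cdot T=u_\gamma T\pi(\gamma)^*$ defines a unitary representation of $\Gamma$ on the closure of $w_q\K$. The vector $w_qT_*$ has norm at least $1/2$, and
\[
\sum_s\norm{s\cdot w_qT_*-w_qT_*}^2\le\theta<\kappa\norm{w_qT_*}^2.
\]
By \eqref{gap}, the closure of $w_q\K$ contains a nonzero invariant vector $T$. As $w_q$ is self-adjoint, we have
\begin{equation}\label{exact}
w_qT\ne0,\qquad u_\gamma T=T\pi(\gamma)\quad(\gamma\in\Gamma).
\end{equation}
We record one consequence. Suppose that $\sum_{b\in D_i}\pi(b)GG^*\pi(b)^*$ is a positive multiple of the identity for some bounded sequence $G$. Then
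\begin{equation}\label{span}
v_eTG\ne0\ \text{ for some edge $e$ leaving $q$.}
\end{equation}
Otherwise $w_qTG=0$ by (A2), so $w_qT\pi(b)G=u_bw_qTG=0$ for all $b\in D_i$, and hence $w_qT=0$.

\emph{Case 1: the edge $e$ taken has type $+_i$.} Put $T_1=v_eT$. By (A2), (A3), (A4), and \eqref{exact}, the vector $T_1$ is nonzero, is fixed by $w_{q'}$, and satisfies $u_{\alpha_i(s)}T_1=T_1\pi(s)$ for $s\in S$. By (A1), the map $\gamma\mapsto u_\gamma$ is a representation of $\Gamma$ on the vectors fixed by $w_{q'}$. Thus $u_{\alpha_i(\gamma)}T_1=T_1\pi(\gamma)$ for all $\gamma\in\Gamma$. Define
\[
T'=\sum_{b\in D_i}u_bT_1J^*\pi'(b)^*.
\]
Then $w_{q'}T'=T'$, and Lemma \ref{reps}(1) gives $T'\pi'(b)J=u_bT_1$ for $b\in D_i$. In particular, $T'\neq0$. Given $s\in S$ and $b\in D_i$, write $sb=b'\alpha_i(\gamma)$ with $b'\in D_i$. Then
\[
u_sT'\pi'(b)J=u_{b'}u_{\alpha_i(\gamma)}T_1=T'\pi'(b')J\pi(\gamma)=T'\pi'(s)\pi'(b)J.
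\]
Multiplying on the right by $J^*\pi'(b)^*$ and summing over $b$ proves \eqref{goal}.

In the remaining two cases, let $e_0$ and $e_-$ be the edges of types $0_i$ and $-_i$ leaving $q$.

\emph{Case 2: the edge taken is $e_0$.} Here $m^k_i=0$ for all $k$. By (A6), \eqref{exact}, and Lemma \ref{reps}(2),
\[
v_{e_-}TP=y_{e_-}T\pi(\Delta_i)P=0.
\]
Applying \eqref{span} with $G=P$ shows that $T'=v_{e_0}T$ is nonzero. It satisfies \eqref{goal} by (A3) and (A5).

\emph{Case 3: the edge taken is $e_-$.} Here $m_i^k>0$ for all $k$. We claim that $W=v_{e_0}T$ is zero. By (A5) and \eqref{exact},
\begin{equation}\label{zero}
u_sW=W\pi(s)\quad(s\in S),\qquad W\pi(\alpha_i(a))=W\quad(a\in S_i\cap Z_i).
\end{equation}
Let $(W_k)$ represent $W$. Fix $k$ for the moment and put $\rho=\rho_{m_i^k}$. For $\chi\in X_{m^k_i}$, let $F_\chi$ be the projection of $K_{m^k}$ onto the $\chi$-eigenspace of $Z_i$. Define $f_k\in\ell^2(X_{m_i^k})$ by $f_k(\chi)=\norm{W_kF_\chi}_2$, so that $\norm{f_k}=\norm{W_k}_2$. For $a\in S_i\cap Z_i$ we have
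\[
\norm{\rho(2a)f_k-f_k}=\norm{W_k\pi_{m^k}(\alpha_i(a))-W_k}_2.
\]
For an elementary matrix $g\in S_i$ we have $f_k(g\chi)=\norm{W_k\pi_{m^k}(g)F_\chi}_2$, while $\|u^k_gW_kF_\chi\|_2$ differs from $f_k(\chi)$ by at most $\delta_kf_k(\chi)$. Therefore
\[
\norm{\rho(g)f_k-f_k}\le\|W_k\pi_{m^k}(g)-u_g^kW_k\|_2+\delta_k\norm{W_k}_2.
\]
By \eqref{zero}, both right-hand sides tend to $0$ along $\U$. Since $m_i^k>0$, the representation $\rho\circ\alpha$ of $\Lambda$ has no nonzero invariant vector. So \eqref{gap} gives $\lim_\U\norm{f_k}=0$, which proves the claim.

Now apply \eqref{span} with $G=J$, where $J$ maps $K_{n^k}$ to $K_{m^k}$. By the claim, $T'=v_{e_-}TJ$ is nonzero. It is fixed by $w_{q'}$, and (A6) gives
\[
u_sT'=v_{e_-}T\pi(\alpha_i(s))J=T'\pi'(s).\qedhere
\]
\end{proof}

Conversely, a run that avoids $q_{\rm rej}$ produces exact solutions. Put
\[
I_d=\{f\in C([0,1],M_d):f(0)\in\mathbb C1\}.
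\]

\begin{lem}\label{run}
Let $c$ be a configuration.
\begin{enumerate}
\item If the run from $c$ never reaches $q_{\rm rej}$, then $A^\dagger$ has a solution $\bar z$ with $\E_c(\bar z)=0$.
\item If the run from $c$ reaches $q_{\rm acc}$, then for some $d$ there is a solution $\bar z$ in $I_d$ with $\E_c(\bar z(1))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c=c_0,c_1,\ldots$ be the run, finite or infinite. Write $c_k=(q_k,m^k)$, and let $e_k$ be the edge taken at $c_k$. Put $\tau_0=\pi_{m^0}$. Let $\tau_{k+1}$ be $\Ind_i\tau_k$, $\tau_k$, or $\tau_k\circ\alpha_i$, according as $e_k$ has type $+_i$, $0_i$, or $-_i$. By Lemma \ref{reps}(3), $\tau_k$ has level $m^k$.

Let $H_k$ be the space of $\tau_k$. Let $V_k:H_k\to H_{k+1}$ be the inclusion at the trivial coset when $e_k$ has type $+_i$, and the identity otherwise. Put $H=\bigoplus_kH_k$, with coordinate projections $P_k$.

Suppose that we are given, for each $k$, unitaries $(U_{k,s})_{s\in S}$ on $H_k$ and a number $t_k\in[0,1]$, subject to the following condition:
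\begin{equation}\label{admissible}
\begin{gathered}
\text{if $t_k>0$, then $U_{k,s}=\tau_k(s)$ for all $s$,}\\
\text{and $t_{k+1}=1$ unless $c_k$ is the last configuration.}
\end{gathered}
\end{equation}
Define
\begin{align*}
u_s&=\bigoplus_kU_{k,s},&v_e&=\sum_{k:\,e_k=e}t_k^{1/2}V_kP_k,\\
w_q&=\sum_{k:\,q_k=q}t_kP_k,&y_e&=\sum_{k:\,e_k=e}t_k^{1/2}V_k\tau_k(\Delta_i)^{-1}P_k,
\end{align*}
the last for $e$ of type $-_i$. In each sum, the terms have orthogonal initial spaces and orthogonal final spaces. The norm bounds therefore hold, using $\tau_k(\Delta_i)\ge\kappa$ for $y_e$. Relations (A1) and (A3) follow from \eqref{admissible}, and (A2) holds because the run avoids $q_{\rm rej}$. For (A4)--(A6), only the indices with $t_k>0$ matter. At these, $u$ agrees with $\tau_k$ on $H_k$ and with $\tau_{k+1}$ on $H_{k+1}$, so the relations follow from the definition of $\tau_{k+1}$ and Lemma \ref{reps}(3). We thus have a solution.

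Taking $t_k=1$ and $U_{k,s}=\tau_k(s)$ for all $k$ proves (1), since the inclusion $K_{m^0}=H_0\to H$ shows that $\E_c=0$.

For (2), let $c_N$ be the last configuration and put $d=\dim H$. Start with $t_k=0$ and $U_{k,s}=1$ for all $k$, which gives a scalar solution. For $k=N,N-1,\ldots,0$ in turn, first move each $U_{k,s}$ to $\tau_k(s)$ along a path of unitaries, and then raise $t_k$ from $0$ to $1$. Condition \eqref{admissible} holds throughout, so we obtain a continuous path of solutions ending at the solution in (1).
\end{proof}

Recall that a \cstar-algebra is \textbf{subhomogeneous} if the dimensions of its irreducible representations have a finite upper bound. The next lemma is standard.

\begin{lem}\label{glimm}
If $B$ is not subhomogeneous, then for each $d$ there is a $*$-homomorphism $\phi:I_d\to B$ with $\norm{\phi(f)}\ge\norm{f(1)}$ for all $f\in I_d$.
\end{lem}

\begin{proof}
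Choose a $d$-dimensional subspace in an irreducible representation of $B$, and let $B_0$ consist of the elements of $B$ that are reduced by it. By Kadison's transitivity theorem, the restriction map $\psi:B_0\to M_d$ is onto. The nonunital algebra $C_0((0,1],M_d)$ is projective \cite[Theorem 10.2.1]{Loring}, so evaluation at $1$ lifts through $\psi$. The unital extension $\phi$ of the lift satisfies $\psi(\phi(f))=f(1)$.
\end{proof}

We can now state the result from which our undecidability theorems follow.

\begin{thm}\label{encoding}
There are a rational $\delta>0$ and a computable sequence $(p_n)$ of rational polynomials in the generators of $A^\dagger$ with the following properties.
\begin{enumerate}
\item If $n\in\Rej$, then $\norm{p_n(\bar z)}\le1/4$ for every $\delta$-solution $\bar z$ in every \cstar-algebra.
\item If $n\notin\Rej$, then $\norm{p_n}_A\ge3/4$.
\item If $n\in\Acc$, then every \cstar-algebra that is not subhomogeneous contains a solution $\bar z$ with $\norm{p_n(\bar z)}\ge3/4$.
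\end{enumerate}
\end{thm}

\begin{proof}
Take $\delta$ from Lemma \ref{step} and put $M=7(|S|+1)$. Given $n$, let $c=(q_{\rm in},(2^n,0))$ and $d=\dim K_{(2^n,0)}$. Compute $\ell$ with $d^2(1-\theta/M)^\ell\le1/8$, and let $\tilde p_n$ be $d$ times the sum of the diagonal entries of $(1-L_c/M)^\ell$. This is a $*$-polynomial in the generators. For a $\delta$-solution $\bar z$ we have $0\le L_c(\bar z)\le M$, so Lemma \ref{trace} gives
\[
(1-\E_c(\bar z)/M)^\ell\le\norm{\tilde p_n(\bar z)}\le d^2(1-\E_c(\bar z)/M)^\ell.
\]
The entries of $\pi_m(s)$ are zero or explicitly known roots of unity. We can therefore compute a rational polynomial $p_n$ that is within $1/8$ of $\tilde p_n$ on all $\delta$-solutions. Then $\norm{p_n(\bar z)}\le1/4$ if $\E_c(\bar z)\ge\theta$, and $\norm{p_n(\bar z)}\ge3/4$ if $\E_c(\bar z)=0$.

If $c'$ is a configuration with state $q_{\rm rej}$, then $\E_{c'}(\bar z)\ge1/4>\theta$, because $\norm{w_{q_{\rm rej}}}\le\delta\le1/2$. So if $n\in\Rej$, repeated use of Lemma \ref{step} shows that $\E_c(\bar z)\ge\theta$. This proves (1). Part (2) follows from Lemma \ref{run}(1), and part (3) from Lemmas \ref{run}(2) and \ref{glimm}.
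\end{proof}

\section{Computable presentations and universal theories}

\begin{thm}\label{main}
If $A$ embeds into $B^\U$ and $B$ has an $X$-computable presentation, then $X$ computes $0'$. Moreover, some locally universal \cstar-algebra has an $X$-computable presentation if and only if $X$ computes $0'$. In particular, no locally universal \cstar-algebra has a computable presentation.
\end{thm}

\begin{proof}
Write the relations of $A^\dagger$ as $r_i=0$ and $\norm{x_j}\le C_j$. Consider the set of $n$ for which some tuple $\bar z$ of rational points of $B$ satisfies
\[
\norm{r_i(\bar z)}<\delta,\qquad\norm{z_j}<C_j+\delta,\qquad\norm{p_n(\bar z)}>1/2
\]
for all $i,j$. This set is c.e. in $X$, and it is disjoint from $\Rej$ by Theorem \ref{encoding}(1). If $n\notin\Rej$, then the images in $B^\U$ of the generators of $A$ satisfy these strict inequalities, by Theorem \ref{encoding}(2). Hence so does some tuple in $B$, and so does some tuple of rational points. Thus the complement of $\Rej$ is c.e. in $X$, and $X$ computes $0'$.

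It remains to find a locally universal \cstar-algebra with a $0'$-computable presentation. By Fact \ref{above}, $0'$ computes norms in finitely c.e. presentations, uniformly. In particular, it can list all finitely c.e. presentations $A_0,A_1,\ldots$ of nonzero \cstar-algebras. Let $B$ be the inductive limit of the algebras $A_0\otimes_{\max}\cdots\otimes_{\max}A_k$. The connecting maps are injective, and each of these algebras has an evident finitely c.e. presentation. So the generators of the $A_k$ form a $0'$-computable presentation of $B$.

Let $C$ be a nonzero \cstar-algebra generated by contractions $c_0,c_1,\ldots$, and list the rational polynomials as $f_0,f_1,\ldots$. For each $k$, take the universal algebra on finitely many contractions $x_j$ subject to $\norm{f_i(\bar x)}\le t_{i,k}$ for $i\le k$, where $t_{i,k}$ is dyadic and
\[
\norm{f_i(\bar c)}\le t_{i,k}\le\norm{f_i(\bar c)}+2^{-k}.
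\]
This algebra maps to $C$. It is therefore nonzero, so it embeds into $B$, and the norm of $f_i(\bar x)$ in it lies between $\norm{f_i(\bar c)}$ and $t_{i,k}$. Passing to the ultraproduct over $k$ embeds $C$ into $B^\U$.
\end{proof}

We turn to universal theories. It suffices to consider universal sentences of the form
\[
\sigma=\sup_{\bar x}F(\norm{f_1(\bar x)},\ldots,\norm{f_l(\bar x)}),
\]
where the variables range over balls of rational radius, the $f_i$ are rational polynomials, and $F$ is built from rational affine functions using $\max$ and $\min$. As in \cite{GH}, an oracle \textbf{computes the universal theory} of $B$ if it can approximate the value $\sigma^B$ of any given $\sigma$ to any given precision.

\begin{thm}\label{theory}
Suppose that $B$ is not subhomogeneous.
\begin{enumerate}
\item Every oracle that computes the universal theory of $B$ computes a set separating $\Acc$ from $\Rej$. In particular, the universal theory of $B$ is not computable.
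\item If $B$ is locally universal or has a computable presentation, then an oracle computes the universal theory of $B$ if and only if it computes $0'$.
\end{enumerate}
\end{thm}

\begin{proof}
With the notation of the previous proof, let
\[
\sigma_n=\sup_{\norm{x_j}\le C_j}\min\Big(\norm{p_n(\bar x)},\ 1-\delta^{-1}\max_i\norm{r_i(\bar x)}\Big),
\]
and put $s_n=\sigma_n^B$. The scalar solution shows that $s_n\in[0,1]$. By Theorem \ref{encoding}, $s_n\le1/4$ for $n\in\Rej$ and $s_n\ge3/4$ for $n\in\Acc$. Approximating $s_n$ to within $1/8$ therefore separates the two sets, which proves (1).

Suppose that $B$ is locally universal. Then $s_n\ge3/4$ for all $n\notin\Rej$, so the universal theory computes $0'$. Conversely, $\sigma^B$ is the supremum of the values of $\sigma$ in all \cstar-algebras. By the completeness theorem for continuous logic, this number can be effectively approximated from above (see \cite[Section 5]{GH}), so $0'$ computes it.

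Finally, suppose that $B$ has a computable presentation. A search through rational points approximates each $\sigma^B$ from below, so $0'$ computes the universal theory. For the converse, put $\beta=\sum_n2^{-n}s_n$. The set $W=\{t\in\Q:t<\beta\}$ is c.e., and any oracle that computes the universal theory computes $W$.

The set $W$ in turn computes each $s_n$ to within any $\epsilon>0$. Indeed, run nonnegative approximations from below to all the $s_k$ until their weighted sum is within $2^{-n}\epsilon$ of $\beta$. So $W$ computes a set separating $\Acc$ from $\Rej$, and hence a total function $h$ with $h(n)\ne\varphi_n(n)$ for all $n$. By Arslanov's completeness criterion \cite[Section V.5]{Soare}, a c.e. set that computes such a function computes $0'$.
\end{proof}

In particular, the universal theories of $\Otwo$ and of $\mathcal B(\ell^2)$ both have degree $0'$. The hypothesis on $B$ cannot be weakened to the existence of an irreducible representation of some fixed large dimension, since each $M_d$ has a computable universal theory by compactness.

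\section{Weak stability and the lifting property}

Following \cite{FGH}, a finitely c.e. presentation is \textbf{computably weakly stable} if, given a rational $\epsilon>0$, one can compute a rational $\delta>0$ such that every $\delta$-solution in a \cstar-algebra is within $\epsilon$ of a solution in the same algebra.

A separable \cstar-algebra $B$ has the \textbf{lifting property} (LP) if every unital completely positive (u.c.p.) map from $B$ to a quotient \cstar-algebra has a u.c.p. lift. We call a \cstar-algebra \textbf{LP-approximable} if it embeds into an ultraproduct of separable \cstar-algebras with the LP. Separable nuclear algebras have the LP \cite{CE}, so all subalgebras of $\Otwo^\U$ are LP-approximable. For those, the conclusion of Theorem \ref{stable} below already follows from the proof in \cite{FGH}.

We replace the search through a locally universal algebra by a search for finite certificates. The main tool is Arveson's theorem that the convex hull of an approximate unit of an ideal contains a quasicentral approximate unit \cite{Arv}.

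Let $\F$ be the universal \cstar-algebra generated by a sequence of contractions $x_1,x_2,\ldots$. Homomorphisms are applied to matrices entrywise, and $V$ denotes a column $(1,0,0,\ldots)^{\mathsf T}$ of the appropriate height. Fix rational polynomials $r_1,\ldots,r_l,g$ in $x_1,\ldots,x_k$, and put $\mathcal Y=\{x_j,x_j^*:j\le k\}$.

\begin{defn}
An \textbf{$\eta$-certificate} consists of a diagonal matrix $E\in M_n(\Q)$, with entries in $[0,1]$ and first entry $1$, and a $*$-homomorphism $\Theta:\F\to M_n(\F)$. We require that the matrices $\Theta(x_j)$ have norm less than $1$, have rational polynomials as entries, and vanish for all but finitely many $j$. We also require, for all $y\in\mathcal Y$ and $i\le l$, that
\[
\norm{[\Theta(y),E]}<\eta,\qquad\norm{\Theta(r_i)E}<\eta,\qquad\norm{\Theta\big(\Theta(y)V-Vy\big)E}<\eta.
\]
The \textbf{value} of the certificate is $\norm{P\lambda_0(\Theta(g))P}$, where $P$ is the projection onto $\ker(1-E)$ and $\lambda_0$ is the character of $\F$ that vanishes on every $x_j$.
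\end{defn}

In the third inequality, $\Theta(y)V-Vy$ is a column over $\F$, and its image under $\Theta$ is a column over $M_n(\F)$.

By Fact \ref{above} and Lemma \ref{trace}, applied to powers of $Z^*Z$, the norm of any matrix $Z$ of rational polynomials over $\F$ can be effectively approximated from above. So the $\eta$-certificates can be effectively enumerated for rational $\eta$. Their values are computable, being norms of explicit scalar matrices.

\begin{lem}\label{sound}
Given $r_1,\ldots,r_l,g$ and a rational $\epsilon>0$, one can compute a rational $\eta>0$ with the following property. If there is an $\eta$-certificate of value $t$, then there are contractions $z_1,\ldots,z_k$ on a Hilbert space with $\norm{r_i(\bar z)}\le\epsilon$ for all $i$ and $\norm{g(\bar z)}\ge t-\epsilon$.
\end{lem}

\begin{proof}
We write $a\approx b$ when $\norm{a-b}$ is bounded by a quantity that depends only on $\eta$ and the given polynomials, and that tends to $0$ with $\eta$ at a computable rate.

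Put $H_0=\mathbb C$ and $H_{m+1}=H_m^n$, and identify $H_m$ with the first summand of $H_{m+1}$. Define representations of $\F$ on these spaces by $\lambda_{m+1}=\lambda_m\circ\Theta$. For $m\ge1$, let $e_m$ be the matrix $E$ acting on $H_m=H_{m-1}^n$, and put $e_0=0$. Extend all these operators by zero to the completion $H$ of $\bigcup_mH_m$. Applying $\lambda_{m-1}$ to the inequalities in the certificate gives, for $m\ge1$ and $y\in\mathcal Y$,
\begin{equation}\label{glue}
[\lambda_m(y),e_m]\approx0,\qquad\lambda_m(r_i)e_m\approx0,\qquad(\lambda_{m+1}(y)-\lambda_m(y))e_m\approx0.
\end{equation}
Since $\mathcal Y$ is closed under adjoints, it follows that $[\lambda_{m+1}(y),e_m]\approx0$ as well.

The operator $e_{m+1}$ is the identity on $H_m$, so the $e_m$ increase strongly to $1$. Put $f_m=(e_m-e_{m-1})^{1/2}$ for $m\ge1$. Then $\sum_mf_m^2=1$, and $f_mf_{m'}=0$ when $|m-m'|\ge2$. Approximating the square root by polynomials, we get $[\lambda_m(y),f_m]\approx0$. Since $f_m^2\le e_m$, we have $\norm{af_m}^2\le\norm{ae_m}\norm a$ for every operator $a$. Thus \eqref{glue} gives
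\[
\lambda_m(r_i)f_m\approx0,\qquad(\lambda_{m+1}(y)-\lambda_m(y))f_m\approx0,\qquad f_m(\lambda_{m+1}(y)-\lambda_m(y))\approx0.
\]

Let $W:H\to\bigoplus_{m\ge1}H$ be the isometry $\xi\mapsto(f_m\xi)_m$. Put $\lambda=\bigoplus_{m\ge1}\lambda_m$ and $z_j=W^*\lambda(x_j)W$. The commutator $[\lambda(y),WW^*]$ is a tridiagonal matrix with entries
\[
\lambda_m(y)f_mf_{m'}-f_mf_{m'}\lambda_{m'}(y)\approx f_m(\lambda_m(y)-\lambda_{m'}(y))f_{m'}\approx0.
\]
Hence $[\lambda(y),WW^*]\approx0$. It follows that, for $h\in\{r_1,\ldots,r_l,g\}$,
\[
h(\bar z)\approx W^*\lambda(h)W=\sum_mf_m\lambda_m(h)f_m.
\]
Splitting the sum into even and odd terms shows that its norm is at most $2\sup_m\norm{\lambda_m(h)f_m}$. Thus $r_i(\bar z)\approx0$. On $\ker(1-E)\subseteq H_1$ we have $f_1=1$ and $f_m=0$ for $m\ge2$. So the compression of $W^*\lambda(g)W$ to this subspace has norm $t$, which gives the lower bound for $\norm{g(\bar z)}$.
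\end{proof}

\begin{lem}\label{complete}
Let $B$ be a separable \cstar-algebra with the LP. Suppose that $b_1,\ldots,b_k\in B$ are contractions with $\norm{r_i(\bar b)}<\eta$ for all $i$ and $\norm{g(\bar b)}>t$. Then there is an $\eta$-certificate of value greater than $t$.
\end{lem}

\begin{proof}
Choose a surjection $\psi:\F\to B$ with $\psi(x_j)=b_j$ for $j\le k$, and a u.c.p. map $\sigma:B\to\F$ with $\psi\sigma=\mathrm{id}$. By Kasparov's Stinespring and stabilization theorems \cite{Kas}, there is a unital representation $\Pi_B$ of $B$ on the Hilbert module $\ell^2(\F)$ with $V^*\Pi_B(b)V=\sigma(b)$. After adding a faithful representation by scalar matrices, we may assume that $\lambda_0\circ\Pi_B$ is a faithful representation of $B$ on $\ell^2$.

Put $\Pi=\Pi_B\circ\psi$, and let $P_n$ be the projection onto the first $n$ coordinates. Choose $N$ with $\norm{P_N\lambda_0(\Pi(g))P_N}>t$. For $y\in\mathcal Y$, put
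\[
h_y=(\Pi(y)V-Vy)^*(\Pi(y)V-Vy)=\sigma\psi(y^*y)-y^*\sigma\psi(y)-\sigma\psi(y)^*y+y^*y.
\]
This is an element of $\F$ with $\psi(h_y)=0$, so $\Pi(h_y)=0$.

Fix $\epsilon>0$. Approximate each $h_y$ to within $\epsilon$ by a polynomial, and let $k'\ge k$ be such that these polynomials involve only $x_1,\ldots,x_{k'}$. By Arveson's theorem, there is a rational convex combination $E$ of projections $P_m$, with $m\ge N$, whose commutators with $\Pi(x_1),\ldots,\Pi(x_{k'})$ are as small as we like. Take $n$ with $E\le P_n$. Define $\Theta:\F\to M_n(\F)$ by $\Theta(x_j)=P_n\Pi(x_j)P_n$ for $j\le k'$ and $\Theta(x_j)=0$ for $j>k'$.

For $y=x_j$ or $y=x_j^*$ with $j\le k'$, both $[\Theta(y),E]$ and $(\Theta(y)-\Pi(y))E$ have norm at most $\norm{[\Pi(y),E]}$. By induction on the degree, $(\Theta(h)-\Pi(h))E$ is as small as we like for any fixed polynomial $h$ in $x_1,\ldots,x_{k'}$. We can therefore arrange that
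\[
\norm{[\Theta(y),E]}<\eta,\qquad\norm{\Theta(r_i)E}<\eta,\qquad\norm{\Theta(h_y)E}<3\epsilon
\]
for $y\in\mathcal Y$ and $i\le l$. Since $EP_N=P_N$, we can also arrange that $\norm{P_N\lambda_0(\Theta(g))P_N}>t$.

For $y\in\mathcal Y$, the column $Z=\Theta(y)V-Vy$ equals $P_n(\Pi(y)V-Vy)$, so $Z^*Z\le h_y$. Consequently,
\[
\norm{\Theta(Z)E}^2\le\norm{E\Theta(h_y)E}<3\epsilon,
\]
which is less than $\eta^2$ if $\epsilon$ was small enough. All these strict inequalities survive small perturbations of the contractions $\Theta(x_1),\ldots,\Theta(x_{k'})$. So we may take these matrices to have norm less than $1$ and rational polynomials as entries.
\end{proof}

\begin{prop}\label{search}
There is an algorithm which takes a finitely c.e. presentation $C^\dagger$ of a \cstar-algebra $C$, a rational polynomial $g$, and rationals $\delta>0$ and $t$, and behaves as follows.
\begin{enumerate}
\item If it halts, then $C^\dagger$ has a $\delta$-solution $\bar z$ with $\norm{g(\bar z)}>t$.
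\item If $C$ is LP-approximable and $\norm g_C>t$, then it halts.
\end{enumerate}
\end{prop}

\begin{proof}
After rescaling the variables and discarding those with norm bound $0$, we may assume that all the norm bounds equal $1$. Search for a positive rational $\epsilon\le\delta$ and an $\eta$-certificate of value greater than $t+\epsilon$, where $\eta$ is computed from $\epsilon$ by Lemma \ref{sound}. That lemma gives (1).

For (2), choose $\epsilon\le\delta$ with $\norm g_C>t+\epsilon$. Embed $C$ into $\prod_\U B_m$, where the $B_m$ are separable and have the LP, and lift the generators to contractions. For $\U$-almost all $m$, Lemma \ref{complete} applies in $B_m$ and provides the required certificate.
\end{proof}

\begin{thm}\label{stable}
Every computably weakly stable presentation of an LP-approximable \cstar-algebra is computable. In particular, this holds for \cstar-algebras with the lifting property.
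\end{thm}

\begin{proof}
Let $g$ be a rational point of such a presentation $C^\dagger$. By Fact \ref{above}, it suffices to enumerate the rationals $t<\norm g_C$. For each rational $\epsilon>0$, computable weak stability lets us compute $\delta>0$ such that $\norm{g(\bar z)}\le\norm g_C+\epsilon$ for all $\delta$-solutions $\bar z$. Run the algorithm of Proposition \ref{search} on $(C^\dagger,g,\delta,t+\epsilon)$, for all $\epsilon$ in parallel. One of these computations halts if and only if $t<\norm g_C$.
\end{proof}

Combining the two halves of the paper gives another strengthening of the negative solution to KEP.

\begin{cor}
The algebra $A$ of Definition \ref{algebra} is not LP-approximable. In particular, no separable locally universal \cstar-algebra has the lifting property.
\end{cor}

\begin{proof}
Otherwise, by Theorem \ref{encoding}, the algorithm of Proposition \ref{search} would halt on $(A^\dagger,p_n,\delta,1/2)$ exactly when $n\notin\Rej$. But the complement of $\Rej$ is not c.e.
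\end{proof}

Theorem \ref{encoding} shows that $A^\dagger$ is not computable, but we have no reason to believe that it is weakly stable. We have not been able to answer the following question.

\begin{question*}
Can the assumption of LP-approximability be removed from Theorem \ref{stable}?
\end{question*}

\section{Almost commuting strategies}

We recall the definitions from \cite{FGH}. Let $\mathfrak G$ be a nonlocal game with $k$ answers, a rational distribution $\mu$ on pairs of questions, and a decision predicate $D$ with values in $\{0,1\}$. A \textbf{measurement} is a family $(A^x_a)$ of positive operators with $\sum_aA^x_a=1$ for each question $x$. (In this section, $A$ and $B$ denote measurements.) For two measurements on the same Hilbert space, put
\[
\mathfrak G(A,B)=\sum_{x,y,a,b}\mu(x,y)D(x,y,a,b)\,A^x_a\bullet B^y_b,
\]
where $F\bullet G=\frac12(F^{1/2}GF^{1/2}+G^{1/2}FG^{1/2})$. The pair $(A,B)$ is \textbf{$\delta$-op-almost commuting} if $\sum_{a,b}\norm{[A^x_a,B^y_b]}<\delta$ for all $x,y$. The value $\val^{co}_{\delta,\op}(\mathfrak G)$ is the supremum of $\norm{\mathfrak G(A,B)}$ over such pairs.

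Given a computable function $\delta:\N\to[0,1]$, a language $L$ belongs to $\mip^{co}_{\delta,\op}$ if there is an efficient map $z\mapsto\mathfrak G_z$ such that $\val^{co}_{\delta(|z|),\op}(\mathfrak G_z)$ equals $1$ for $z\in L$ and is at most $1/2$ for $z\notin L$.

The next lemma adapts an argument that Ozawa \cite{Oz} used for exactly commuting measurements; see also \cite{CV}.

\begin{lem}\label{finite}
For $\delta>0$, the supremum defining $\val^{co}_{\delta,\op}(\mathfrak G)$ is unchanged if it is restricted to finite-dimensional Hilbert spaces.
\end{lem}

\begin{proof}
Let $(A,B)$ be a $\delta$-op-almost commuting pair. Let $e$ run through an approximate unit for the compact operators that consists of finite-rank positive contractions and is quasicentral for $A$ and $B$. Put
\[
\tilde A^x_a=e^{1/2}A^x_ae^{1/2}+(1-e)/k,
\]
and define $\tilde B$ in the same way. These are measurements, and $[\tilde A^x_a,\tilde B^y_b]-e^2[A^x_a,B^y_b]\to0$ in norm. So $(\tilde A,\tilde B)$ is eventually $\delta$-op-almost commuting. Moreover, $\mathfrak G(\tilde A,\tilde B)\to\mathfrak G(A,B)$ strongly, so $\liminf\|\mathfrak G(\tilde A,\tilde B)\|\ge\norm{\mathfrak G(A,B)}$. Finally, $(\tilde A,\tilde B)$ is the direct sum of a finite-dimensional pair on the range of $e$ and a scalar pair.
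\end{proof}

\begin{thm}\label{games}
The number $\val^{co}_{\delta,\op}(\mathfrak G)$ is computable, uniformly in $\mathfrak G$ and the computable real $\delta>0$. For every computable $\delta:\N\to[0,1]$, every language in $\mip^{co}_{\delta,\op}$ is c.e., and it is decidable if $\delta$ never vanishes.
\end{thm}

\begin{proof}
Measurements with entries in $\Q(i)$ are dense in each finite dimension, and the almost commuting condition is a strict inequality. By Lemma \ref{finite}, a search through such measurements approximates the value from below. When $\delta=0$ there are no almost commuting pairs, and the search finds nothing. Accepting $z$ once a pair with $\norm{\mathfrak G_z(A,B)}>1/2$ is found shows that the languages in question are c.e.

Now let $\delta>0$. For each $N$, compute a rational $\delta_N\in(\delta,\delta+2^{-N})$. Consider the finitely many arrays $(t^{xy}_{ab})$ of nonnegative multiples of $2^{-N}$ with $\sum_{a,b}t^{xy}_{ab}\le\delta_N+k^22^{-N}$ for all $x,y$. For each array, the universal \cstar-algebra generated by measurements $A,B$ with $\norm{[A^x_a,B^y_b]}\le t^{xy}_{ab}$ has a finitely c.e. presentation. Let $\nu_N$ be the largest norm of $\mathfrak G(A,B)$ in these algebras. By Fact \ref{above} and polynomial approximation of the square root, $\nu_N$ can be effectively approximated from above.

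Rounding commutator norms up shows that $\nu_N\ge\val^{co}_{\delta,\op}(\mathfrak G)$. Conversely, let $N$ be large and put $s=(k^2+2)2^{-N}/\delta$. Replacing $A^x_a$ by $(1-s)A^x_a+s/k$ makes each of the universal pairs $\delta$-op-almost commuting. It changes $\mathfrak G(A,B)$ by an amount that tends to $0$ uniformly as $N\to\infty$. So $\inf_N\nu_N=\val^{co}_{\delta,\op}(\mathfrak G)$. The value can thus be approximated from above as well, and the remaining assertions follow.
\end{proof}

\end{document}
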